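\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\div{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[A change of variable in any codimension]{A change of variable for DKP operators on uniformly rectifiable sets of any codimension}
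\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a weak Dahlberg-Kenig-Pipher (DKP) operator on the complement of a uniformly rectifiable set of any codimension. We show that a bi-Lipschitz map fixing the boundary turns it into a Carleson perturbation of an operator whose line in the normal direction is trivial. No structure is assumed on the matrix. In codimension $2$ an antisymmetric term may remain, and we prove that it cannot be avoided.

We deduce that the Dirichlet problem (in $L^p$, $p$ large) and the regularity problem (in $L^p$, $p$ close to $1$) are solvable for all weak DKP operators on all uniformly rectifiable sets of codimension at least $2$.
\end{abstract}

\medskip\noindent{\bf Key words:} Boundary value problems, Dahlberg-Kenig-Pipher operators, uniform rectifiability, higher codimension.

\medskip\noindent AMS classification: 35J25, 35J70, 28A75.

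\tableofcontents

\section{Introduction}

A uniformly elliptic operator $-\div\A\nabla$ is of Dahlberg-Kenig-Pipher type when the oscillations of $\A$ satisfy a Carleson measure condition. In codimension $1$ these operators are well understood. The Dirichlet problem was solved in \cite{KP01} on Lipschitz domains and in \cite{HMMTZ} on chord-arc domains, and the regularity problem was solved in \cite{DHP} and \cite{MPT}. Feneuil \cite{F1} found a normal form for them on $\R^n_+$: after a bi-Lipschitz change of variable that fixes the boundary, the last line of $\A$ is $(0,\dots,0,1)$ up to a Carleson perturbation. He later extended it to a weaker Carleson condition and derived from it a short solution of the regularity problem \cite{F4}. On uniformly rectifiable sets of codimension $1$, changes of variable are used in \cite{FLM}, one for each regime of a corona decomposition.

For boundaries of dimension $d<n-1$ one studies the degenerate operators of \cite{DFM1}, and much less is known. On $\R^n\setminus\R^d$, the results on the Dirichlet problem in \cite{DFM2,FMZ,F1} require the bottom right $(n-d)\times(n-d)$ block of $\A$ to be a scalar multiple of the identity, up to a Carleson perturbation. The last remark of \cite{F1} explains why the change of variable used there is confined to that case. In \cite{F3} the block may be a scalar multiple of a matrix that is invariant under tangential translations, or of one that already has the normal vector as an eigenvector. A general DKP matrix has none of these forms. On uniformly rectifiable sets, the Dirichlet problem was solved for $\A=I$ in \cite{DM,F2}. The regularity problem was treated in \cite{DaFM2} for small Carleson constants and small Lipschitz graphs, and in \cite{F4} on $\R^n\setminus\R^d$ by the method of \cite{F1}.

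In this article we remove both the flatness of the boundary and the structure of the matrix. The change of variable is no longer linear in the normal variable: it comes from an elliptic problem on the normal sphere.

\medskip

Let $1\le d\le n-1$ and $m:=n-d$. Let $\Gamma\subset\R^n$ be a closed set that supports a measure $\sigma$ with $\sigma(B(x,r))\approx r^d$ for all $x\in\Gamma$ and $r>0$. We always assume that $\Gamma$ is uniformly rectifiable \cite{DS}. Put $\Omega:=\R^n\setminus\Gamma$ and $\delta:=\dist(\cdot,\Gamma)$. We fix $\beta>0$ and use the smooth distance of \cite{DFM2} and the corresponding weight,
\[
D(X):=\Big(c_\beta\int_\Gamma|X-y|^{-d-\beta}d\sigma(y)\Big)^{-1/\beta},\qquad w:=D^{1-m}.
\]
One has $D\approx\delta$ and $|\nabla^kD|\lesssim\delta^{1-k}$. The \emph{flat case} is $\Gamma=\R^d$ with the Lebesgue measure. We then write $X=(x,t)\in\R^d\times\R^m$, and $c_\beta$ is chosen so that $D=|t|$.

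\begin{definition}
We write $F\in CM$ if $\int_{B(x,r)}|F|^2\delta^{d-n}dX\le Cr^d$ for all $x\in\Gamma$ and $r>0$. We write $F\in CM_{sup}$ if $X\mapsto\sup_{B(X,\delta(X)/2)}|F|$ belongs to $CM$.

The operator $L=-\div(w\A\nabla)$ is a weak DKP operator if $\A$ is real and satisfies
\begin{equation}\label{ellip}
\A\xi\cdot\xi\ge C_A^{-1}|\xi|^2,\qquad|\A\xi\cdot\zeta|\le C_A|\xi||\zeta|\qquad(\xi,\zeta\in\R^n),
\end{equation}
and if $\A=\B+\C$ with $\delta|\nabla\B|+|\C|\in CM$.
\end{definition}

Let $\rho$ be a bi-Lipschitz map of $\R^n$ that fixes each point of $\Gamma$. A bounded matrix $\A_\rho$ \emph{represents the conjugate operator} $L_\rho$ if
\begin{equation}\label{conj}
\int_\Omega w\A\nabla u\cdot\nabla v\,dX=\int_\Omega w\A_\rho\nabla(u\circ\rho)\cdot\nabla(v\circ\rho)\,dX
\end{equation}
whenever $u,v\in W^{1,2}_{loc}(\Omega)$ and $v$ has compact support in $\Omega$. Here is our main result.

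\begin{theorem}\label{Main}
Let $\Gamma$ be uniformly rectifiable of dimension $1\le d\le n-1$, and let $L$ be a weak DKP operator. There is a bi-Lipschitz map $\rho$ of $\R^n$, which fixes each point of $\Gamma$ and preserves each component of $\Omega$, such that $L_\rho$ is represented by a matrix $\A_\rho=\B_\rho+\Xi+\C_\rho$ with the following properties.
\begin{enumerate}[(a)]
\item $\B_\rho$ is uniformly elliptic and
\[\B_\rho^T\,\nabla D=\nabla D\quad\text{in }\Omega.\]
The function $\delta|\nabla\B_\rho|$ is bounded, and it lies in $CM_{sup}$ when $m=1$.
\item $\C_\rho\in CM$. If $\delta|\nabla\B|+|\C|\in CM_{sup}$, then $\C_\rho\in CM_{sup}$.
\item $\Xi=0$ if $m\ne2$, or if $\A$ is symmetric, or in the flat case. Otherwise $\Xi$ is bounded and antisymmetric, and $\delta|\nabla\Xi|\in CM_{sup}$.
\end{enumerate}
The Lipschitz constants of $\rho$ and $\rho^{-1}$ depend only on $n$ and $C_A$.
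\end{theorem}

\noindent{\em Remarks:}
\begin{enumerate}[(i)]
\item In the flat case with $m=1$, (a) says that the last line of $\B_\rho$ is $(0,\dots,0,1)$. Extending $\A$ by $I$ to the lower half space, we recover the main result of \cite{F1} and its version in \cite{F4}. The Carleson constants of the conclusion are at most a multiple of the sum of those of $\A$ and of the $\alpha$-numbers of $\sigma$.
\item The matrix in \eqref{conj} is not unique, since a divergence free antisymmetric matrix can be added to $w\A_\rho$. We use this freedom only when $m\ge2$ and $\A$ is not symmetric.
\item The two limitations of the statement are necessary. When $m\ge2$, one cannot make all the last $m$ lines equal to $(0\ I)$, nor have $\delta|\nabla\B_\rho|\in CM$, even for constant $\A$ in the flat case (Proposition \ref{NoId}). When $m=2$, the term $\Xi$ cannot be dropped (Proposition \ref{NoTwist}).
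\item For $m\ge2$, we deduce that the elliptic measure of every weak DKP operator is $A_\infty$ (Theorem \ref{DpTh}), and that the regularity problem is solvable (Theorem \ref{RpTh}). To our knowledge the first result is new even in the flat case, and the second is new even for $\A=I$.
\item No such statement should be expected for the Neumann problem, which can fail for every $p$ for DKP operators on a half space \cite{Mou}.
\item The idea of replacing the distance by a Green function with pole at infinity is taken from \cite{F3}. We also use Moser's construction \cite{Mos} of diffeomorphisms with given Jacobian. Other debts are indicated where they occur.
\end{enumerate}

We prove Theorem \ref{Main} in Section \ref{S2}, give the applications in Section \ref{S3}, and the counterexamples in Section \ref{S4}. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend on $n$, $\beta$, $C_A$, the regularity constant of $\sigma$ and the auxiliary parameter $K$ below. In Section \ref{S3} they also depend on the exponents and on the Carleson and uniform rectifiability constants.

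\section{Proof of Theorem \ref{Main}}\label{S2}

We write $(a\wedge b)_{ij}=a_ib_j-a_jb_i$, and the divergence of a tensor acts on its last index. If $\Phi$ is a diffeomorphism with Jacobian matrix $J$ and $\det J>0$, we push vector fields and matrices forward by
\[
\Phi_*Z=\frac{JZ}{\det J}\circ\Phi^{-1},\qquad\Phi_*\mathbf A=\frac{J\mathbf AJ^T}{\det J}\circ\Phi^{-1}.
\]
Then $\Phi_*$ preserves divergence free fields, and $(\Phi_*\mathbf A)^T\nabla u=\Phi_*(\mathbf A^T\nabla(u\circ\Phi))$. If $T$ is a smooth totally antisymmetric $3$-tensor, the matrix $\div T$ is antisymmetric and divergence free. Hence $w^{-1}(\Phi_*(w\A)+\div T)$ satisfies \eqref{conj} with $\rho=\Phi^{-1}$.

\step{Step 1: Carleson functions and flatness.}
Given a large number $K$, set
\[
F^*(X,r):=\sup\{|F(Y)|:\ |Y-X|\le Kr,\ \delta(Y)\ge r/K\},
\]
and let $W_K(X)$ be the set of such $Y$ for $r=\delta(X)$. Let $F\in CM_{sup}$. Then $F$ is bounded. By Fubini's theorem, $F^*(x,r)^2d\sigma(x)\frac{dr}r$ is a Carleson measure on $\Gamma\times(0,\infty)$, and $F^*(X,2^j\delta(X))$ is in $CM_{sup}$ with a constant $O(1+j)$. Thus, for all $K$ and $\gamma>0$,
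\begin{equation}\label{tails}
F\in CM_{sup}\implies\sum_{j\ge0}2^{-\gamma j}F^*(X,2^j\delta(X))\in CM_{sup}.
\end{equation}

Fix a decomposition of $\Omega$ into small Whitney cubes $I$, with a smooth partition of unity $\psi_I$. We call $\sum_I\psi_I\fint_IF$ the Whitney average of $F$. As in \cite{F1}, we replace $\B$ by the Whitney average of $\A$, and $\C$ by $\A-\B$. By the Poincar\'e inequality we now have $\delta|\nabla\B|\in CM_{sup}$ and $\C\in CM$, and $\C\in CM_{sup}$ under the stronger assumption in (b). Moreover $\B$ satisfies \eqref{ellip}, it is symmetric if $\A$ is, and $|\nabla^k\B|\lesssim\delta^{-k}$.

A flat measure is a multiple of $\mathcal H^d$ on a $d$-plane. Define
\[
d_{X,R}(\sigma,\mu):=R^{-d-1}\sup_\varphi\Big|\int\varphi\,d(\sigma-\mu)\Big|,\qquad\alpha(X,R):=\inf_{\mu\text{ flat}}d_{X,R}(\sigma,\mu),
\]
where $\varphi$ runs over the $1$-Lipschitz functions supported in $B(X,R)$. Tolsa \cite{T} proved that $\alpha(x,r)^2d\sigma(x)\frac{dr}r$ is a Carleson measure when $\Gamma$ is uniformly rectifiable. For $m\ge2$ we shall also need the divergence free field
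\[H(X):=\int_\Gamma\frac{X-y}{|X-y|^n}\,d\sigma(y)=O(w(X)).\]
Estimates like the following ones appear in \cite{DFM2,DM,F2}.

\begin{lemma}\label{flat}
For each $K$ there are $\eta_\Gamma\in CM_{sup}$ and $\epsilon_0>0$ with the following property. If $\eta_\Gamma(X)<\epsilon_0$, there is a flat measure $\mu_X=c_X^{-\beta}\mathcal H^d|_{P_X}$ with $c_X\approx1$ such that, if $t_X(Y)$ denotes $Y$ minus its projection on $P_X$,
\begin{enumerate}[(a)]
\item $\big|\delta-|t_X|\big|\le\delta(X)/4K$ on $B(X,K\delta(X))$;
\item $\delta(X)^{k-1}|\nabla^k(D-c_X|t_X|)|\lesssim\eta_\Gamma(X)$ on $W_K(X)$ for $0\le k\le3$;
\item $d_{X,\lambda\delta(X)}(\sigma,\mu_X)\le C_\lambda\eta_\Gamma(X)$ for $\lambda\ge1$;
\item if $m\ge2$, then $H=c_0c_X^{-\beta}|t_X|^{-m}t_X+O(\eta_\Gamma w)$ at $X$, where $c_0=c_0(n,d)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_j=10\cdot2^jK\delta(X)$, $\alpha_j=\alpha(X,R_j)$, and $\eta_\Gamma(X)=\sum_{j\ge0}2^{-\gamma j}\alpha_j$ with $\gamma=\frac12\min(1,\beta)$. Then $\eta_\Gamma\in CM_{sup}$ by Tolsa's theorem, as in \eqref{tails}. Choose flat measures $\mu_j$ with $d_{X,R_j}(\sigma,\mu_j)\le2\alpha_j$, and put $\mu_X=\mu_0$. When $\alpha_j$ is small, the regularity of $\sigma$ forces $\mu_j$ to have density $\approx1$, and its plane to lie within $C\alpha_j^{1/(d+1)}R_j$ of $\Gamma$ in $B(X,R_j/2)$, and conversely. This gives (a).

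For two such flat measures, $d_{X,R}$ is comparable to the sum of three terms: the difference of the densities, the angle between the planes, and $R^{-1}$ times the distance between the two projections of $X$. This sum does not increase with $R$. By the triangle inequality,
\[d_{X,R_j}(\sigma,\mu_0)\lesssim\alpha_0+\dots+\alpha_j,\]
a bound which is trivial when the right-hand side is not small. This gives (c).

For $Y\in W_K(X)$, neither $\sigma$ nor $\mu_0$ charges $B(Y,\delta(X)/2K)$. Cut the kernel $\nabla^k_Y|Y-y|^{-d-\beta}$ smoothly into dyadic pieces in $y$. Its integral against $\sigma-\mu_0$ is then at most $C\delta(X)^{-\beta-k}\sum_j2^{-\beta j}(\alpha_0+\dots+\alpha_j)$, and (b) follows. The proof of (d) is the same, with $m-1$ in place of $\beta$.
\end{proof}

\step{Step 2: Constant coefficients.}
Let $\p=(\Pi,M)$, where $\Pi$ is an orthogonal projection of rank $m$ and $M$ is a constant matrix with positive definite symmetric part. We write points as $(x,t)$, with $x\in\ker\Pi$ and $t=r\theta$, where $\theta$ lies in the unit sphere $\bS$ of the range of $\Pi$. In this step, \emph{homogeneous} means smooth for $t\ne0$, independent of $x$, and positively homogeneous in $t$. A homogeneous vector field of degree $1-m$ has the form
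\begin{equation}\label{field}
Z=r^{1-m}\big(f(\theta)+\varphi(\theta)\theta+V(\theta)\big),
\end{equation}
with $f\in\ker\Pi$ and $V$ tangent to $\bS$. One has $\div Z=r^{-m}\div_\bS V$. We call $\fint_\bS\varphi$ the \emph{flux} of $Z$.

\begin{lemma}\label{sphere}
Let $m\ge2$, and let $Z$ be homogeneous of degree $1-m$.
\begin{enumerate}[(a)]
\item There is a unique homogeneous function $u$ of degree $1$ such that $r^{1-m}M\nabla u+Z$ is divergence free and has flux $0$. If $Z=-r^{1-m}\theta$, then $u>0$.
\item If $Z$ is divergence free and has flux $0$, then $Z=\div U+r^{1-m}\Xi_0\theta$. Here $U$ is an antisymmetric homogeneous matrix of degree $2-m$, and $\Xi_0$ is a constant antisymmetric matrix that vanishes if $m\ge3$. Both are linear in $Z$. If $Z=r^{1-m}V$, then $U\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $u=ru_0(\theta)$ we have $\div(r^{1-m}M\nabla u)=r^{-m}\mathcal Tu_0$, where $\mathcal Tu_0$ is the divergence on $\bS$ of the tangential part of $M(u_0\theta+\nabla_\bS u_0)$. The operator $\mathcal T$ is elliptic and has index $0$, and $\mathcal T^*$ has no term of order $0$. By the maximum principle, $\ker\mathcal T^*$ consists of the constants. So the range of $\mathcal T$ is the space of functions of mean zero, and its kernel is spanned by one function $g_0$.

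If $g_0$ changed sign, some smooth positive function would be orthogonal to $g_0$, and hence equal to $\mathcal T^*v$ for some $v$. This is impossible at a maximum of $v$. By the strong maximum principle we may thus assume $g_0>0$. Let $g=rg_0$. On $\bS$ we have $\nabla g/g=\theta+\nabla_\bS\log g_0$, and the tangential part of $M\nabla g$ is divergence free. Therefore
\begin{equation}\label{flux}
\fint_\bS M\nabla g\cdot\theta=\fint_\bS\frac{M\nabla g\cdot\nabla g}g>0.
\end{equation}
We can now solve for the divergence, and then adjust the flux by adding a multiple of $g$.

(b) We treat the three terms of \eqref{field}. Direct computations give
\[
r^{1-m}f=\div(r^{1-m}f\wedge t),\qquad r^{1-m}\varphi\theta=\div\big(r^{2-m}\theta\wedge\nabla_\bS\Delta_\bS^{-1}\varphi\big).
\]
If $m\ge3$, there are no harmonic $1$-forms on $\bS$. The Hodge decomposition then gives $V=\div_\bS U_0$ for a tangent antisymmetric tensor $U_0$, and $r^{1-m}V=\div(r^{2-m}U_0)$. If $m=2$, then $V$ is a constant multiple of the unit tangent field of the circle, which defines $\Xi_0$.
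\end{proof}

These constructions, and those of the next proof, only invert elliptic operators on $\bS$ and integrate ordinary differential equations. They also commute with rotations. Their results are therefore jointly smooth in $\p$ and in the point.

\begin{proposition}\label{model}
There are a homogeneous map $\phi_\p$ of degree $1$, a totally antisymmetric homogeneous $3$-tensor $T_\p$ of degree $2-m$, and a constant antisymmetric matrix $\Xi_\p$, all smooth in $\p$, with the following properties. The map $\Phi_\p=\mathrm{id}+\phi_\p$ is an orientation preserving diffeomorphism of $\{t\ne0\}$, and the matrix $B_\p$ defined by
\[r^{1-m}(B_\p+\Xi_\p)=(\Phi_\p)_*(r^{1-m}M)+\div T_\p\]
satisfies $B_\p^T\theta=\theta$. Moreover, $\phi_\p=0$ if $M=I$; $\Xi_\p=0$ if $m\ne2$; both $T_\p$ and $\Xi_\p$ vanish if $M$ is symmetric or $m=1$; and $\phi_\p$ is linear if $m=1$.
\end{proposition}

\begin{proof}
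If $m=1$ and the last line of $M$ is $(v,b)$, take $\Phi_\p(x,t)=(x-tv/b,\,t/b)$. This is the inverse of the map in \cite{F1}.

Let $m\ge2$. By Lemma \ref{sphere} (a), applied to $M^T$, there is a positive homogeneous function $g$ of degree $1$ such that $F:=r^{1-m}M^T\nabla g$ is divergence free and has flux $1$. By \eqref{flux}, the positive function $\varphi:=M\nabla g\cdot\nabla g/g$ has mean $1$ on $\bS$. Following Moser, let $\Psi$ be the flow, from $\lambda=0$ to $\lambda=1$, of the field
\[\frac{\nabla_\bS\Delta_\bS^{-1}(\varphi-1)}{(1-\lambda)\varphi+\lambda}.\]
By the continuity equation, $\Psi$ is a diffeomorphism of $\bS$ with Jacobian $\varphi$.

Set $\Phi_1(x,t):=(x,g(t)\Psi(\theta))$, so that $r\circ\Phi_1=g$. For $r=1$ we have $\det\nabla\Phi_1=g^m\varphi$ and $F\cdot\nabla g=g\varphi$. Hence the radial component of $(\Phi_1)_*F$ is exactly $r^{1-m}$, that is,
\[(\Phi_1)_*F=r^{1-m}(f+\theta)+Z_0,\qquad Z_0=r^{1-m}V,\quad\div Z_0=0.\]
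Next, let $k:=-rf(\theta)$ and $\Phi_2(x,t):=(x+k(t),t)$. Since $\partial_rk=-f$,
\[(\Phi_2)_*(\Phi_1)_*F=r^{1-m}\theta+Z_0+(Z_0\cdot\nabla)k=r^{1-m}\theta+Z_0+\div(k\wedge Z_0).\]
Put $\Phi_\p:=\Phi_2\circ\Phi_1$ and apply Lemma \ref{sphere} (b) to $Z_0$. We obtain
\[
\big[(\Phi_\p)_*(r^{1-m}M)\big]^T\theta=(\Phi_\p)_*F=r^{1-m}(\theta+\Xi_0\theta)+\div U,\qquad U\theta=0.
\]
Let $\Xi_\p:=-\Xi_0$ and $(T_\p)_{ijl}:=-(\theta_iU_{jl}+\theta_jU_{li}+\theta_lU_{ij})$. Then $\sum_j(T_\p)_{ijl}\theta_j=U_{il}$. As $\theta=\nabla r$ is a gradient, this gives $(\div T_\p)\theta=\div U$, hence $(\div T_\p)^T\theta=-\div U$. Thus $B_\p^T\theta=\theta$.

If $M$ is symmetric and $M_4$ is its block in the variables $t$, then $g$ is a multiple of $(M_4^{-1}t\cdot t)^{1/2}$. Indeed, for this function the $t$-component of $F$ is radial, so $F$ is divergence free. As $\Phi_1$ maps rays to rays, we get $V=0$, and so $T_\p$ and $\Xi_\p$ vanish. If $M=I$, then $g=r$, $\Psi=\mathrm{id}$ and $f=0$.
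\end{proof}

The pairs $\p$ for which $M$ satisfies \eqref{ellip} form a compact set. On it, the maps $\Phi_\p$ are $K_0$-bi-Lipschitz and $|\phi_\p|\le K_0r$, with $K_0=K_0(n,C_A)$. The matrices $B_\p$ are uniformly elliptic, because $\div T_\p$ and $\Xi_\p$ are antisymmetric.

\step{Step 3: Gluing.}
We use Lemma \ref{flat} with $K=10K_0$, and put $\eta:=\eta_\Gamma+\delta|\nabla\B|\in CM_{sup}$. Let $\epsilon<\epsilon_0$ be small. Its choice will not depend on the Carleson constants.

Let $k(X)$ be the distance from $X$ to $\{\eta\ge\epsilon\}$ for the metric $|dX|/\delta(X)$, and let $s$ be the Whitney average of $\min(1,(\epsilon k-1)_+)$. Put $\cZ:=\{k\le3/\epsilon\}$. Then $0\le s\le1$, and
\[\supp s\subset\{\eta<\epsilon\},\qquad s=1\text{ outside }\cZ,\qquad\delta|\nabla s|\lesssim\epsilon\mathbf 1_\cZ.\]
If $X\in\cZ$, then $\eta\ge\epsilon$ at some point of $W_{K'}(X)$, where $K'=K'(\epsilon)$. By \eqref{tails},
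\[\bar\eta:=\eta+\mathbf 1_\cZ\in CM_{sup}.\]

Near $\supp s$, let $\tau:=D\nabla D/|\nabla D|^2$, and let $\Pi$ be the spectral projection of the matrix $\nabla^2(D^2/2)/|\nabla D|^2$ on its eigenvalues larger than $1/2$. If $D$ is replaced by $c_X|t_X|$, these formulas give $t_X$ and the projection $\Pi_X$ on the normal space of $P_X$. So Lemma \ref{flat} (b) yields, at any $X\in\supp s$,
\begin{multline*}
\delta^{-1}|\tau-t_X|+|\nabla\tau-\Pi_X|+|\Pi-\Pi_X|+\delta|\nabla\Pi|\\+\big||\nabla D|-c_X\big|+\delta\big|\nabla|\nabla D|\big|\lesssim\eta.
\end{multline*}
Set $M(X):=(1-s)I+s\B(X)$ and $\p(X):=(\Pi(X),M(X))$. If $Q_\p$ is a smooth family of homogeneous quantities of degree $j$, we define
\[Q[X]:=Q_{\p(X)}(\tau(X)),\qquad Q_X(Y):=Q_{(\Pi_X,M(X))}(t_X(Y)).\]
By the chain rule, at any $X\in\supp s$,
\begin{equation}\label{glue}
|Q[X]-Q_X(X)|\lesssim\eta\,\delta^j,\qquad|\nabla(Q[\cdot])-\nabla Q_X|\lesssim(\eta+\delta|\nabla s|)\,\delta^{j-1}.
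\end{equation}
All these functions are smooth, with the scale invariant bounds on their derivatives.

\step{Step 4: The change of variable.}
Define $\Phi(X):=X+\phi[X]$ on $\supp s$, and $\Phi(X):=X$ on the rest of $\R^n$. This map is smooth in $\Omega$, because $\phi_\p=0$ when $M=I$. For $X\in\supp s$ we compare it with the model $\Phi_X:=\mathrm{id}+\phi_X$. The right-hand sides in \eqref{glue} carry a factor $O(\epsilon)$. Using Lemma \ref{flat} (a) as well, we get for small $\epsilon$ and all $X\in\Omega$
\begin{equation}\label{local}
\Phi(X)\in W_K(X),\qquad\det\nabla\Phi>0,\qquad\|\nabla\Phi\|,\ \|(\nabla\Phi)^{-1}\|\le2K_0.
\end{equation}
The same holds if $s$ is replaced by $\lambda s$ with $0\le\lambda\le1$. By the first property in \eqref{local}, this gives a proper homotopy in $\Omega$ from the identity to $\Phi$. So $\Phi$ preserves each component of $\Omega$, and has degree $1$ on it. Since $\det\nabla\Phi>0$, each point has exactly one preimage, and $\Phi$ is a diffeomorphism of $\Omega$.

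If the segment $[X,Y]$ lies in $\Omega$, then $|\Phi(X)-\Phi(Y)|\le2K_0|X-Y|$. Otherwise $\delta(X)+\delta(Y)\le|X-Y|$, and so $|\Phi(X)-\Phi(Y)|\le(1+K)|X-Y|$. The same argument applies to $\rho:=\Phi^{-1}$, which is therefore bi-Lipschitz on $\R^n$.

\step{Step 5: The conjugate operator.}
Let $\wh T_\p:=T_\p\circ\Phi_\p$ and $\wh B_\p:=B_\p\circ\Phi_\p$, and let $\nu:=\nabla D/|\nabla D|$. For $X\in\supp s$ and $Y=\Phi(X)$, define
\begin{gather*}
\mathbf T(Y):=|\nabla D(X)|^{1-m}\,\wh T[X],\qquad\Xi(Y):=\Xi_{\p(X)},\\
e(Y):=\nu(Y)-\wh B[X]^T\nu(Y),\qquad\B_\rho(Y):=\wh B[X]+\nu(Y)\,e(Y)^T.
\end{gather*}
Where $s=0$ these formulas give $\mathbf T=0$, $\Xi=0$ and $\B_\rho=I$, and we keep these values outside $\Phi(\supp s)$. By construction, $\B_\rho^T\nabla D=\nabla D$ everywhere.

Let $Y_0:=\Phi_X(X)$. By \eqref{glue} and Lemma \ref{flat} (b), we have $|Y-Y_0|\lesssim\eta(X)\delta(X)$ and $\nu(Y)=t_X(Y_0)/|t_X(Y_0)|+O(\eta(X))$. Proposition \ref{model} then shows that $e(Y)=O(\eta(X))=O(\epsilon)$. So $\B_\rho$ is uniformly elliptic.

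The bounded matrix $\A_\rho:=w^{-1}(\Phi_*(w\A)+\div\mathbf T)$ represents $L_\rho$. Suppose that $X\notin\cZ$, so that $M=\B$ and $\nabla s=0$ at $X$. Up to relative errors $O(\eta(X))$, we may replace $w(X)$ and $w(Y)$ by the values of $(c_X|t_X|)^{1-m}$ at $X$ and $Y_0$. We may likewise replace $\nabla\Phi(X)$ by $\nabla\Phi_X(X)$. By \eqref{glue} for $\wh T$ and the chain rule,
\[\div\mathbf T(Y)=c_X^{1-m}\div T_X(Y_0)+O(\eta(X)w(X)).\]
The factors $c_X^{1-m}$ cancel, and the definition of $B_\p$ gives
\[\A_\rho(Y)=\wh B[X]+\Xi(Y)+O(\eta(X)+|\C(X)|).\]
On $\cZ$ we only use that all the matrices are bounded. Altogether, $\C_\rho:=\A_\rho-\B_\rho-\Xi$ satisfies
\[|\C_\rho|\lesssim(\bar\eta+|\C|)\circ\rho,\qquad\text{and also}\qquad\delta|\nabla\Xi|\lesssim\bar\eta\circ\rho.\]
The classes $CM$ and $CM_{sup}$ are stable under composition with $\rho$, so (b) holds. If $m=1$, then $\wh B_\p$ is constant and $t_X/|t_X|$ is locally constant, whence $\delta|\nabla\B_\rho|\lesssim\bar\eta\circ\rho$. This proves the theorem, except for (c) in the flat case with $m=2$.

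\step{Step 6: The flat case in codimension $2$.}
Identify $\R^2$ with $\mathbb C$. Then $\Xi^T\theta=\kappa\,i\theta$ for a bounded function $\kappa$ with $|t||\nabla\kappa|\in CM_{sup}$. We replace $\kappa$ by its average $\kappa(x,r)$ on the circles $|t|=r$, and put the difference, which is in $CM_{sup}$, into $\C_\rho$. Let
\[
\vartheta(x,r):=\int_1^r\kappa(0,\lambda)\frac{d\lambda}\lambda-\int_r^\infty\big(\kappa(x,\lambda)-\kappa(0,\lambda)\big)\frac{d\lambda}\lambda.
\]
Since $|\nabla^j\kappa|\lesssim r^{-j}$, the integral converges, $r\partial_r\vartheta=\kappa$, and $r|\nabla\vartheta|+r^2|\nabla^2\vartheta|\lesssim1$. So $\Theta(x,t):=(x,e^{-i\vartheta(x,|t|)}t)$ is bi-Lipschitz. It preserves $|t|$ and the Lebesgue measure, and it pushes the field $r^{-1}(\theta+\kappa i\theta)$ to $r^{-1}\theta$. We replace $\Phi$ by $\Theta\circ\Phi$, $\B_\rho$ by $\Theta_*(\B_\rho+\Xi)$, and $\C_\rho$ by $\Theta_*\C_\rho$. The theorem follows. \qed

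\section{Applications}\label{S3}

In this section $m\ge2$. We use the elliptic theory of \cite{DFM1}. The domain $\Omega$ satisfies the corkscrew and Harnack chain conditions, and $L$ has an elliptic measure $\omega_L^X$. We write $u_f(X)=\int f\,d\omega^X_L$, and $W_0$ for the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_{L^2(w)}$. With $\gamma(x):=\{X\in\Omega:|X-x|<2\delta(X)\}$, let
\begin{gather*}
N(F)(x):=\sup_{\gamma(x)}|F|,\qquad\wt N(F)(x):=\sup_{X\in\gamma(x)}\Big(\fint_{B(X,\delta(X)/4)}|F|^2\Big)^{1/2},\\
\cS(F)(x):=\Big(\int_{\gamma(x)}|F|^2\delta^{-n}dX\Big)^{1/2}.
\end{gather*}
A change of aperture gives equivalent $L^p(\sigma)$ norms, and we widen the cones when needed. We denote by $\cM$ the uncentered maximal operator on $\Gamma$.

\subsection{Dirichlet problem in higher codimension}

\begin{definition}
The Dirichlet problem for $L$ is solvable in $L^p$ if $\|N(u_f)\|_p\le C\|f\|_p$ for all $f\in C_c(\Gamma)$.
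\end{definition}

\begin{theorem}\label{DpTh}
Let $\Gamma$ be uniformly rectifiable of dimension $d<n-1$, and let $L$ be a weak DKP operator. Then $\omega_L\in A_\infty(\sigma)$, and the Dirichlet problem for $L$ is solvable in $L^p$ for all large $p<\infty$.

In the flat case, it suffices that $\A$ satisfy \eqref{ellip} and that its last $m$ lines have a decomposition $\B+\C$ with $|t||\nabla\B|+|\C|\in CM$.
\end{theorem}

The second assertion contains the result of \cite{F1} on the Dirichlet problem. We first show that the term $\Xi$ is harmless.

\begin{lemma}\label{twist}
Let $\Xi$ be a bounded antisymmetric matrix of class $C^1$ on $\Omega$. There is a divergence free field $Z$ on $\Omega$ such that, for $K$ large,
\[|Z-\Xi H|(X)\lesssim w(X)\sum_{j\ge0}2^{-j}(\delta\nabla\Xi)^*(X,2^j\delta(X)).\]
\end{lemma}

\begin{proof}
Let $\Xi(y,r)$ be the average of $\Xi$ on $\{Y\in B(y,r):\delta(Y)>cr\}$, where $c$ is a corkscrew constant. Define
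\begin{equation}\label{defZ}
Z(X):=\int_\Gamma\Xi(y,|X-y|)\,\frac{X-y}{|X-y|^n}\,d\sigma(y).
\end{equation}
For each $y$, the integrand is an infinitesimal rotation on every sphere centered at $y$. So it is divergence free, and so is $Z$. If $|X-y|\approx2^j\delta(X)$, a Harnack chain gives
\[|\Xi(y,|X-y|)-\Xi(X)|\lesssim\sum_{i\le j}(\delta\nabla\Xi)^*(X,2^i\delta(X)).\]
The integral of $|X-y|^{1-n}$ over these $y$ is $O(2^{-j(m-1)}w(X))$, and we sum over $j$.
\end{proof}

\begin{corollary}\label{Green}
For each weak DKP operator $L$, there are a Lipschitz function $G\approx\delta$ and a bounded field $E\in CM$ such that $L^*G=-\div(wE)$ in $\Omega$.
\end{corollary}

\begin{proof}
The statement is invariant under conjugation, so we prove it for $L_\rho$. Let $b:=1-s+sc_0|\nabla D|^{m-2-\beta}$. By Lemma \ref{flat}, $b\approx1$, $\delta|\nabla b|\lesssim\bar\eta$, and $H=bw\nabla D+O(\bar\eta w)$; an identity of this form is the key to \cite{F2}. For $G=bD$, Theorem \ref{Main} gives
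\[w\A_\rho^T\nabla G=H-\Xi H+O\big(w(\bar\eta+|\C_\rho|)\big).\]
We conclude by $\div H=0$, Lemma \ref{twist} and \eqref{tails}.
\end{proof}

\begin{lemma}\label{square}
Suppose that $L$ satisfies the conclusion of Corollary \ref{Green}. Let $v\ge0$ be a bounded solution of $Lv=h$ in $\Omega$, where $h\ge0$ is bounded. For $1<q\le2$ and every ball $B$ centered on $\Gamma$,
\[\int_Bv^{q-2}|\nabla v|^2\delta^{d+2-n}dX\lesssim\int_{CB}N(v)^qd\sigma+\int_{2B}v^{q-1}h\,\delta\,dX.\]
\end{lemma}

\begin{proof}
By adding to $v$ a constant that tends to $0$, we may assume $\inf v>0$. Let $r$ be the radius of $B$. For small $a>0$, take $\psi\in C_0^\infty(2B\cap\{\delta>a\})$ with $0\le\psi\le1$, $\psi=1$ on $B\cap\{\delta>2a\}$, and $|\nabla\psi|\lesssim r^{-1}+a^{-1}\mathbf 1_{\{\delta\le2a\}}$. Then $\delta|\nabla\psi|\lesssim1$, and $(\delta|\nabla\psi|)^{1/2}\in CM$ uniformly in $a$.

Test the equation with $v^{q-1}G\psi^2$. The term where the gradient falls on $G$ is $1/q$ times
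\[\int w\psi^2\A\nabla(v^q)\cdot\nabla G=\int wE\cdot\nabla(v^q\psi^2)-\int wv^q\A\nabla(\psi^2)\cdot\nabla G.\]
Let $J:=\int v^{q-2}|\nabla v|^2\psi^2\delta w$ and $J':=\int_{2B}v^q(|E|^2+\delta|\nabla\psi|)\delta^{d-n}$. Ellipticity and the Cauchy-Schwarz inequality give
\[J\lesssim(JJ')^{1/2}+J'+\int_{2B}v^{q-1}h\,\delta.\]
By Carleson's inequality, $J'\lesssim\int_{CB}N(v)^qd\sigma$. We absorb $J$ and let $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DpTh}]
Lemma \ref{square}, with $q=2$ and $h=0$, shows that $\delta\nabla u\in CM$, with a uniform constant, for all solutions with $0\le u\le1$. This property implies $\omega_L\in A_\infty(\sigma)$; see \cite{FP}, and \cite[Theorem 8.9]{DFM2} for the flat case. In turn, $A_\infty$ implies solvability in $L^p$ for large $p$; see \cite{MZ}.

For the second assertion, let $\A'$ have the same last $m$ lines as $\A$, and let its first $d$ lines be $(\lambda I\ 0)$. For large $\lambda$ this is a weak DKP matrix. Let $G=(bD)\circ\Phi$ be the function that Corollary \ref{Green} gives for $\A'$. By \eqref{glue} we have $\partial_{x_j}\Phi=e_j+O(\bar\eta)$, so $\nabla_xG\in CM$. Since $|(\A-\A')^T\nabla G|\lesssim|\nabla_xG|$, the same $G$ works for $\A$, and Lemma \ref{square} applies.
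\end{proof}

\subsection{Regularity problem}

As in \cite{MT}, we measure the data with Haj\l asz gradients. A function $g\ge0$ is a Haj\l asz gradient of $f$ if $|f(x)-f(y)|\le|x-y|(g(x)+g(y))$ for all $x,y\in\Gamma$ outside a null set. In the flat case and for $p>1$, the infimum of $\|g\|_p$ is comparable to $\|\nabla f\|_p$.

\begin{definition}
The regularity problem for $L$ is solvable in $L^p$ if $\|\wt N(\nabla u_f)\|_p\le C\|g\|_p$ for every compactly supported Lipschitz function $f$ on $\Gamma$ and every Haj\l asz gradient $g$ of $f$.
\end{definition}

\begin{theorem}\label{RpTh}
Let $\Gamma$ be uniformly rectifiable of dimension $d<n-1$, let $L$ be a weak DKP operator, and let $1<p<\infty$. If the Dirichlet problem for $L^*$ is solvable in $L^{p'}$, then the regularity problem for $L$ is solvable in $L^p$. In particular, it is solvable for all $p>1$ close to $1$.
\end{theorem}

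The plan is that of \cite{MT,MPT}: we extend $f$ to an almost solution, and correct it by solving a Poisson problem. Our extension is built from Lemma \ref{sphere}. We use three standard tent space inequalities \cite{CMS,CV}. First, $\|\cS(aF)\|_p\lesssim\|N(F)\|_p$ if $a\in CM$. Next, $\int|F||F'|\delta^{d-n}dX$ is controlled by $\int\cS(F)\cS(F')\,d\sigma$, and also by $\int\cS(F)\,\mathfrak C(F')\,d\sigma$, where $\mathfrak C(F')(x)^2:=\sup_rr^{-d}\int_{B(x,r)}|F'|^2\delta^{d-n}$.

\begin{proof}
\step{Step 1: The extension.} Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix $C_1$ with $C_1D\ge2\delta$, and put
\[\bar f(X):=\frac{\int f\zeta_X\,d\sigma}{\int\zeta_X\,d\sigma},\qquad\zeta_X(y):=\zeta\Big(\frac{|X-y|}{C_1D(X)}\Big).\]
For every constant $c$,
\begin{equation}\label{size}
|\nabla\bar f|+\delta|\nabla^2\bar f|\lesssim\delta(X)^{-1}\fint_{B(X,C\delta(X))}|f-c|\,d\sigma.
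\end{equation}
Given $\p$ and $\xi\in\R^n$, let $\xi'=(I-\Pi)\xi$. Lemma \ref{sphere} provides $\chi_\p\xi$, $U_\p\xi$ and $\Xi'_\p\xi$, linear in $\xi$ and homogeneous of degrees $1$, $2-m$ and $0$, such that
\begin{equation}\label{corr}
r^{1-m}M\big(\xi'+\nabla(\chi_\p\xi)\big)=\div(U_\p\xi)+r^{1-m}(\Xi'_\p\xi)\theta.
\end{equation}
The last two are antisymmetric, and $\Xi'_\p\xi$ is constant. With the notation of Step 3 of Section \ref{S2}, define
\begin{gather*}
\wt f:=\bar f+s\,\chi[X]\nabla\bar f,\qquad\mathbf U:=s|\nabla D|^{1-m}U[X]\nabla\bar f,\\
\boldsymbol\Xi:=c_0^{-1}s|\nabla D|^{1-m+\beta}\,\Xi'[X]\nabla\bar f,\\
\Lambda_f:=\delta|\nabla^2\bar f|+s|\Pi\nabla\bar f|+\bar\eta|\nabla\bar f|.
\end{gather*}
By \eqref{size}, $\wt f$ is a Lipschitz extension of $f$ and $N(\nabla\wt f)\lesssim\cM g$. We have $\delta|\nabla\boldsymbol\Xi|\lesssim\Lambda_f$ and
\[w\B\nabla\wt f=\div\mathbf U+\boldsymbol\Xi H+O(w\Lambda_f).\]
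Outside $\cZ$ this follows from \eqref{corr}, \eqref{glue} and Lemma \ref{flat}. On $\cZ$ each term is $O(w\Lambda_f)$. The field $\div\mathbf U$ is divergence free. So Lemma \ref{twist} gives $L\wt f=-\div(wE)$, where
\begin{equation}\label{defE}
E=\C\nabla\wt f+E',\qquad|E'(X)|\lesssim\sum_{j\ge0}2^{-j}\Lambda_f^*(X,2^j\delta(X)).
\end{equation}
Since $f$ has compact support, \eqref{size} and \eqref{defZ} show that $|\nabla\wt f|+|E|\le C_f(1+|X|)^{-d-1}$. So both functions are in $L^2(w)$. Thus $z:=u_f-\wt f\in W_0$ and $Lz=\div(wE)$. It remains to prove that
\begin{equation}\label{goal}
\|\cS(E)\|_p\lesssim\|g\|_p\qquad\text{and}\qquad\|\wt N(\nabla z)\|_p\lesssim\|\cS(E)\|_p.
\end{equation}

\step{Step 2: $\Lambda_f\in CM_{sup}$, with a uniform constant, when $f$ is $1$-Lipschitz.}
This step and the next prove an estimate of Dorronsoro type; compare \cite{AMV}. The graph of $f$ in $\R^{n+1}$ is a bi-Lipschitz image of $\Gamma$, so it is uniformly rectifiable. Let $\hat\alpha(x,r)$ be the $\alpha$-number, at $(x,f(x))$, of the image of $\sigma$ on this graph. We claim that there is an affine function $\ell$ with
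\[|\nabla\ell|\le2,\qquad\fint_{B(x,r)}|f-\ell|\,d\sigma\lesssim r\,\hat\alpha(x,10r).\]
If $\hat\alpha(x,10r)$ is not small, take $\ell=f(x)$. If it is small, the plane of an almost optimal flat measure is close to the graph of $f$, and hence lies in the graph of an affine $\ell$ with $|\nabla\ell|\le2$. We then test with $|y_{n+1}-\ell(y)|$ times a cutoff function.

Let $X\in\supp s$. We have $\bar\ell=\ell\circ\bar y$, where $\bar y(Y)$ is the barycenter of $\zeta_Y\sigma$. By symmetry, the barycenter of $\zeta_Y\mu_X$ is the projection of $Y$ on $P_X$. So Lemma \ref{flat} (c) gives $|\nabla\bar y-(I-\Pi_X)|+\delta|\nabla^2\bar y|\lesssim\eta$ at $X$. Applying \eqref{size} to $f-\ell$, we obtain
\[\Lambda_f(X)\lesssim\hat\alpha(x,C\delta(X))+\bar\eta(X)\qquad\text{for }x\in\Gamma\cap B(X,2\delta(X)).\]
Outside $\supp s$ this bound is trivial, as $\bar\eta\ge1$. We conclude by Tolsa's theorem.

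\step{Step 3: The first bound in \eqref{goal}.}
We have $\|\cS(\C\nabla\wt f)\|_p\lesssim\|\cM g\|_p$. To treat $E'$, for $k\in\mathbb Z$ let
\[\mathcal R_k:=\Big\{(x,r):2^{k-1}\le\inf_{B(x,r)}\cM g<2^k\Big\},\qquad d\nu_k:=\mathbf 1_{\mathcal R_k}\Lambda_f^*(x,r)^2d\sigma(x)\frac{dr}r.\]
We claim that $\nu_k$ is a Carleson measure with constant $O(4^k)$.

The function $f$ is $C2^k$-Lipschitz on $F_k:=\{\cM g\le2^k\}$. Let $f_k$ be a $C2^k$-Lipschitz extension of $f|_{F_k}$. We have $\Lambda_f\le\Lambda_{f_k}+\Lambda_{f-f_k}$, and Step 2 handles $f_k$. Put $d_k=\dist(\cdot,F_k)$ and $g_k=g+2^k$, so that $|f-f_k|\lesssim d_kg_k$ a.e. If $(x,r)\in\mathcal R_k$, then $B(x,r)$ meets $F_k$. Thus \eqref{size} and the Cauchy-Schwarz inequality give
\[\Lambda_{f-f_k}^*(x,r)^2\lesssim2^k\fint_{B(x,Cr)}g_k\,\frac{d_k^2}{r^2}\,d\sigma,\]
and $d_k\lesssim r$ on the ball of integration. Integrate over the part of $\mathcal R_k$ that lies in the Carleson box over a ball $B$. By Fubini's theorem the result is at most $C2^k\int_{CB}g_k\,d\sigma$. This is $O(4^k\sigma(B))$, because $CB$ meets $F_k$ if that part is not empty. The claim follows.

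By \eqref{defE} and Minkowski's inequality, after enlarging $K$,
\[\cS(E')(y)^2\lesssim\sum_kS_k(y)^2,\qquad S_k(y)^2:=\int_{|x-y|<r}r^{-d}\,d\nu_k(x,r).\]
The function $S_k$ vanishes outside $O_k:=\{\cM g\ge2^{k-1}\}$. For $\psi\ge0$, Carleson's inequality gives
\[\int S_k^2\,\psi\,d\sigma\lesssim\int\inf_{B(x,r)}(\mathbf 1_{O_k}\cM\psi)\,d\nu_k\lesssim4^k\int_{O_k}\cM\psi\,d\sigma.\]
If $p\le2$, we take $\psi=1$ and use H\"older's inequality on $O_k$ to get $\|\cS(E')\|_p^p\lesssim\sum_k2^{kp}\sigma(O_k)\lesssim\|g\|_p^p$. If $p>2$, we sum over $k$ to get $\int\cS(E')^2\psi\lesssim\int(\cM g)^2\cM\psi$, and conclude by duality.

\step{Step 4: The second bound in \eqref{goal}.}
The duality argument goes back to \cite{KP95}; see also \cite{DaFM1,Man}. To each Whitney cube $I$, of side $l_I$, attach a surface ball $\Delta_I$ of radius $Cl_I$ centered at a closest point of $\Gamma$. By the interior Caccioppoli and Moser estimates,
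\[\wt N(\nabla z)(x)\lesssim\sup_{I:\,x\in\Delta_I}l_I^{-1}\fint_I|z|+\cS(E)(x).\]
We may restrict the supremum to finitely many cubes. Its $L^p$ norm is then $\sum_Ic_Il_I^{-1}\fint_I|z|$, where $c_I=\int_{A_I}\psi\,d\sigma$, the sets $A_I\subset\Delta_I$ are disjoint, $\psi\ge0$ and $\|\psi\|_{p'}=1$. Separating the two signs of $z$, it suffices to bound $|\int zh\,dX|$ when $0\le h\le\sum_Ic_Il_I^{-n-1}\mathbf 1_I$.

Let $v\in W_0$ solve $L^*v=h$. Then $v\ge0$ is bounded, and
\[\Big|\int zh\Big|=\Big|\int wE\cdot\nabla v\Big|\lesssim\int|E|\,|\delta\nabla v|\,\delta^{d-n}.\]
Put $\Psi:=\sum_Ic_Il_I^{-d}\mathbf 1_{\Delta_I}$. Since $\int\Psi|\varphi|\lesssim\int\psi\,\cM\varphi$ for all $\varphi$, we have $\|\Psi\|_{p'}\lesssim1$. By the bounds on the Green function and its comparison with the elliptic measure \cite[Chapters 10 and 11]{DFM1}, the solution with right-hand side $l_I^{-n-1}\mathbf 1_I$ is at most $Cl_I^{-d}\omega^X_{L^*}(\Delta_I)$. So $v(X)\lesssim\int\Psi\,d\omega_{L^*}^X$, and our assumption on $L^*$ gives $\|N(v)\|_{p'}\lesssim1$.

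Now apply Lemma \ref{square} to $L^*$, which is also a weak DKP operator. The last term in that lemma is at most $C\int_{CB}N(v)^{q-1}\Psi\,d\sigma$, so
\begin{equation}\label{SN}
\int_Bv^{q-2}|\nabla v|^2\delta^{d+2-n}dX\lesssim\int_{CB}\big(N(v)+\Psi\big)^qd\sigma.
\end{equation}
If $p'>2$, we take $q=2$ and obtain $\|\mathfrak C(\delta\nabla v)\|_{p'}\lesssim1$. If $p'\le2$, we take $q=p'$ and let $B$ increase to $\R^n$. This gives $\|\cS(v^{p'/2-1}\delta\nabla v)\|_2\lesssim1$. Since
\[\cS(\delta\nabla v)\le N(v)^{1-p'/2}\,\cS(v^{p'/2-1}\delta\nabla v),\]
H\"older's inequality yields $\|\cS(\delta\nabla v)\|_{p'}\lesssim1$. In both cases $|\int zh|\lesssim\|\cS(E)\|_p$, which proves \eqref{goal}. The last assertion follows from Theorem \ref{DpTh} applied to $L^*$.
\end{proof}

\section{Optimality}\label{S4}

When the bottom right block is scalar, the method of \cite{F1} reduces the last $m$ lines to $(0\ I)$. For a general block, no bi-Lipschitz map can do so.

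\begin{proposition}\label{NoId}
Consider the flat case with $m\ge2$. There are constant diagonal matrices $\A$, arbitrarily close to $I$, such that no conjugate $L_\rho$ is represented by a matrix $\B_\rho+\C_\rho$ with $\C_\rho\in CM$ and with the last $m$ lines of $\B_\rho$ equal to $(0\ I)$. For these matrices, one cannot have $|t||\nabla\B_\rho|\in CM$ in Theorem \ref{Main}.
\end{proposition}

\begin{proof}
Let $\A=\operatorname{diag}(I,S)$ with $S=I+\epsilon\operatorname{diag}(s_1,\dots,s_m)$, where $\sum s_i=0$ and all $s_i\ne0$. Let $a>1$ solve $a(a-1)=m-1$. The function $v=|t|^{a-1}t_1$ solves $\div(|t|^{1-m}\nabla v)=0$. If $\rho$ exists, it follows that $L_\rho^*v=-\div(w\C_\rho^T\nabla v)$.

Since $\C_\rho\in CM$, for a.e.\ $x_0\in\R^d$ we have $\C_\rho(x_0+\lambda\,\cdot)\to0$ in $L^2_{loc}(\Omega)$ as $\lambda\to0$. Along a subsequence, the maps $\lambda^{-1}(\rho(x_0+\lambda\,\cdot)-x_0)$ converge to a bi-Lipschitz map $\rho_0$ that fixes $\R^d$. The operator $L=L^*$ is invariant under these rescalings. Passing to the weak limit, we see that $u:=v\circ\rho_0^{-1}$ is a nonzero solution of $Lu=0$, with $|u|\lesssim|t|^a$ and $|\nabla u|\lesssim|t|^{a-1}$.

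Apply the boundary Caccioppoli inequality to difference quotients in $x$. We get $\int_{B(0,R)}|\nabla_x^ku|^2w\le C_kR^{d+1+2a-2k}$ for all $k$ and $R$. So $u$ is a polynomial in $x$. Being bounded in $x$, it does not depend on $x$.

In the variable $S^{-1/2}t=r\theta$, the equation reads $\div(r^{1-m}\omega(\theta)\nabla u)=0$, with $\omega=|S^{1/2}\theta|^{1-m}$. Expand $u$ in eigenfunctions of $-\omega^{-1}\div_\bS(\omega\nabla_\bS)$. The coefficient for an eigenvalue $\mu$ solves $r^2u_\mu''=\mu u_\mu$ and is $O(r^a)$ on $(0,\infty)$. So it vanishes unless $\mu=m-1$.

For $\epsilon=0$, the eigenvalue $m-1$ has the eigenfunctions $\theta_1,\dots,\theta_m$. Its first order perturbation in $\epsilon$ is given, up to a positive factor, by the matrix
\[\frac{1-m}2\fint_\bS\Big(\sum_ls_l\theta_l^2\Big)(\delta_{ij}-m\theta_i\theta_j)=\frac{m-1}{m+2}\,s_i\,\delta_{ij},\]
which is invertible. Hence $m-1$ is not an eigenvalue for small $\epsilon\ne0$. Thus $u=0$, a contradiction.

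Finally, suppose that $\B_\rho^T\theta=\theta$ and $|t||\nabla\B_\rho|\in CM$. Let $\bar\B$ be the average of $\B_\rho$ on the spheres $|t|=r$. The Poincar\'e inequality gives $\B_\rho-\bar\B\in CM$, and so $\bar\B^T\theta-\theta\in CM$. Then the last $m$ lines of $\B_\rho$ differ from $(0\ I)$ by a function in $CM$, which we have just excluded.
\end{proof}

In Step 6 we removed $\Xi$ by winding around the boundary. A branching boundary can prevent this. Let $m=2$, $t\in\mathbb C$, and for small $\epsilon>0$ let
\[\Gamma_\epsilon:=\{t=0\}\cup\{t=\epsilon\}\cup\{x_1=0,\ t\in[\epsilon,\infty)\},\qquad\sigma:=\mathcal H^d|_{\Gamma_\epsilon}.\]
These sets are uniformly rectifiable, with constants independent of $\epsilon$.

\begin{proposition}\label{NoTwist}
Let $\A(\xi_x,\xi_t):=(\xi_x,(1+i)\xi_t)$. The conclusion of Theorem \ref{Main} on $\Gamma_\epsilon$ cannot hold with $\Xi=0$ and with constants independent of $\epsilon$.
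\end{proposition}

\begin{proof}
Suppose that it does, and let $\ell:=\log(1/\epsilon)$. On the region $\mathcal R:=\{|x-3e_1|\le2,\ 2\epsilon\le r\le1\}$, both $D/r$ and $\nabla D$ agree with those of $2^{-1/\beta}r$ up to $O(\epsilon/r+r^\beta)$. Below, these errors are integrated against $r^{-2}dX$, so they contribute $O(1)$.

Take $\zeta=\zeta_1(x)\zeta_2(r)$, where $\zeta_1\ge0$ is a fixed bump function in $B(3e_1,1)$. The function $\zeta_2\ge0$ equals $1$ on $[2K\epsilon,1/2K]$, is supported in $[K\epsilon,1/K]$, and satisfies $|\zeta_2'|\lesssim1/r$. For $K$ large and independent of $\epsilon$, both $\supp\zeta$ and its image by $\rho$ lie in $\mathcal R$. Put $\psi:=(\zeta D)\circ\rho^{-1}$ and $\vartheta:=\arg t$, which is locally defined. By \eqref{conj} and a partition of unity,
\[\mathcal I:=\int w\A\nabla\vartheta\cdot\nabla\psi=\int w\A_\rho\nabla(\vartheta\circ\rho)\cdot\nabla(\zeta D).\]
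In the first integral, $\A\nabla\vartheta=(i\theta-\theta)/r$. Integration by parts in polar coordinates gives
\[|\mathcal I|=2^{1/\beta}\int\psi\,r^{-2}\,dr\,d\theta\,dx+O(1)\ge c\ell-C.\]
In the second integral, the term with $\nabla\zeta$ is $O(1)$. The term with $\C_\rho$ is $O(\sqrt\ell)$, by the Cauchy-Schwarz inequality and the Carleson condition. Since $\B_\rho^T\nabla D=\nabla D$, we are left with
\[\mathcal I=\int\zeta\,\partial_r(\vartheta\circ\rho)\,dr\,d\theta\,dx+O(\sqrt\ell).\]
Up to $O(1)$, the integral in $r$ is $\zeta_1(x)$ times the increment of $\vartheta\circ\rho$ along the segment from $(x,\epsilon\theta)$ to $(x,\theta)$.

Close this segment into a loop that does not wind around $\R^d$, as follows. Turn to $(x,1)$, move to $\{x_1=0\}$, descend inside $\Gamma_\epsilon$ to $t=\epsilon$, return inside $\Gamma_\epsilon$ to $(x,\epsilon)$, and turn back. The image of the loop by $\rho$ does not wind around $\R^d$ either. On the two parts in $\Gamma_\epsilon$, $\rho$ is the identity and $\vartheta\circ\rho$ is constant. The three other added parts have bounded length for the metric $|dX|/r$, and $|\nabla(\vartheta\circ\rho)|\lesssim1/r$. So the increment along the segment is $O(1)$. Hence $c\ell-C\le|\mathcal I|\lesssim\sqrt\ell$, which is false for small $\epsilon$.
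\end{proof}

\end{document}
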